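\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Sparsity of $p$-divisible unramified liftings]{A short proof of the sparsity of $p$-divisible unramified liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a differentiation modulo $p^2$ and Serre duality, we give a short proof of Scarponi's theorem on the sparsity of $p$-divisible unramified liftings for smooth subvarieties of abelian varieties. The proof needs no lower bound on $p$, and it applies whenever the special fibre is not a translate of an abelian subvariety.
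\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Manin--Mumford conjecture, proved by Raynaud (cf.\ \cite{courbes}, \cite{sousvar}), a subvariety of an abelian variety over a number field in which torsion points are dense is a torsion translate of an abelian subvariety. Raynaud's proof for curves controls the prime-to-$p$ torsion through a statement modulo $p^2$. This note concerns the higher-dimensional form of that statement.

Let $A$ be an abelian variety over a number field $K$, and let $X\subseteq A$ be a smooth, geometrically connected subvariety of positive dimension. Let $U\subseteq\Spec\cO_K$ be a nonempty open subscheme, free of ramified primes, over which $X\subseteq A$ extends to a smooth closed subscheme $\mathcal X$ of an abelian scheme $\mathcal A$. For a prime $\fp\in U$ above $p$, put $R_n=W(\overline{k(\fp)})/p^{n+1}$, and write $X_{\fp^n}$ and $A_{\fp^n}$ for the base changes of $\mathcal X$ and $\mathcal A$ to $R_n$. Reduction modulo $p$ gives a map
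\begin{equation}\label{red}
pA_{\fp^1}(R_1)\cap X_{\fp^1}(R_1)\longrightarrow X_{\fp^0}(R_0).
\end{equation}
For curves of genus at least two, its image is finite by \cite{courbes}. Scarponi extended this to all dimensions.

\begin{theo}[{\cite[Thm.\ 1.1]{scarponi}}]\label{sparsity}
Assume that $X$ and $X_{\fp^0}$ have trivial stabilizer and that $p>(\dim X)^2\deg(\Omega_X)$. Then the image of \eqref{red} is not Zariski dense in $X_{\fp^0}$.
\end{theo}

The stabilizer is the group scheme of translations preserving the subvariety, and the degree is taken with respect to a very ample line bundle. We obtain Theorem~\ref{sparsity} as a special case of the following result, in which $p$ is arbitrary.

\begin{theo}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $R_1=W(k)/p^2$. Let $A_1$ be an abelian scheme over $R_1$, and let $X_1\subseteq A_1$ be a closed subscheme whose special fibre $X_0$ is smooth and connected. If the image of
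\[
pA_1(R_1)\cap X_1(R_1)\longrightarrow X_0(k)
\]
is Zariski dense in $X_0$, then $X_0$ is a translate of an abelian subvariety.
\end{theo}

The proof in \cite{scarponi} studies the Greenberg transform of $X_{\fp^1}$, which is a torsor over $X_{\fp^0}$. Density makes this torsor trivial on a finite cover. The trivialization is descended by means of R\"ossler's results in \cite{strongly} and Langer's theorems on strongly semistable sheaves \cite{langer}. It then gives a lifting of Frobenius, which a slope estimate rules out. The bound on $p$ comes from the slope estimate.

Several related results are known. R\"ossler proved a sparsity statement for $p^m$-divisible liftings with $m$ large (cf.\ \cite[Thm.\ 4.1]{mmml}). For ample cotangent bundles and large $p$, Miller and Morrow \cite{mm} proved that the Greenberg transform is affine and deduced finiteness, extending Buium's theorem for curves \cite{buium}.

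Our proof uses no Greenberg transform, semistability or lifting of Frobenius. It consists of two lemmas, both proved from textbook facts. If the image is dense, then dividing its points by $p$ produces a subvariety $Z$ with $[p](Z)=X_0$. Lemma~\ref{tangent} shows that, after translation to the origin,
\[
T_zZ\subseteq T_{pz}X_0\qquad\text{for every }z\in Z(k).
\]
Because this holds at every point, $Z$ is smooth and its canonical bundle is the pullback of that of $X_0$. Lemma~\ref{fibres} deduces from Serre duality that the fibres of $Z\to X_0$ are then translates of a single pointed finite scheme. As $[p]$ has zero differential, the fibre through $z$ has tangent space $T_zZ$. So $X_0$ has constant tangent spaces, and the theorem follows quickly.

The idea of pulling back by $[p]$, differentiating modulo $p^2$ and comparing tangent directions goes back to Raynaud's treatment of curves \cite{courbes}, and Lemma~\ref{tangent} is a version of it. The expression $u^{p-1}du+dv$ in its proof is the familiar one from \cite{di}. Dogra and Pandit \cite{dp} make a similar comparison of tangent spaces for curves, inside the first arithmetic jet space. Jet spaces are applied to higher-dimensional subvarieties in the preprint \cite{ds}, whose full text we have not been able to consult. What we add to Raynaud's idea is the remark that $Z$ is smooth and the duality argument that exploits this.

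\section{Notations}

A variety over an algebraically closed field is integral, and a subvariety is closed. Kernels, fibres and intersections of subschemes are scheme-theoretic. We keep $k$, $R_1$, $A_1$ and $X_1$ as in Theorem~\ref{main}, and we write:
\begin{itemize}
\item $A_0$ for the special fibre of $A_1$, and $[p]$ for multiplication by $p$;
\item $\omega_Y$ for the canonical bundle of a smooth variety $Y$;
\item $T_yY$ for the Zariski tangent space at $y\in Y(k)$ of a closed subscheme $Y\subseteq A_0$, always regarded as a subspace of $\Lie A_0$ by translation, so that $T_yY=T_0(Y-y)$;
\item $dh(y)$ for the differential at $y\in A_0(k)$ of a local function $h$ on $A_0$, regarded in the same way as a linear form on $\Lie A_0$ (a function on $A_1$ is first reduced modulo $p$);
\item $S$ for the set of points $a\in A_0(k)$ having a lift $\tilde a\in A_1(R_1)$ with $p\tilde a\in X_1(R_1)$;
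\item $\overline S$ for the Zariski closure of $S$ in $A_0$, with its reduced structure.
\end{itemize}
The image of the map in Theorem~\ref{main} is exactly $[p](S)$. In particular $[p](\overline S)\subseteq X_0$.

\section{Multiplication by $p$ modulo $p^2$}

In this section we bound the tangent spaces of $\overline S$. Recall that $\Omega_{A_1/R_1}$ has a basis of invariant forms $\eta_i$, and that $[p]^*\eta_i=p\eta_i$. Recall also that a regular function with zero differential on a smooth variety over $k$ is a $p$-th power: it has a $p$-th root in the function field, and this root is regular by normality.

\begin{lemma}\label{tangent}
For every $z\in\overline S(k)$ we have $T_z\overline S\subseteq T_{pz}X_0$.
\end{lemma}

\begin{proof}
Let $g$ be a section of the ideal of $X_1$ on a neighbourhood $V$ of $pz$ in $A_1$. The linear forms $dg(pz)$ obtained in this way cut out $T_{pz}X_0$. So it suffices to show that $dg(pz)$ vanishes on $T_z\overline S$.

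Let $\Spec C\subseteq[p]^{-1}(V)$ be an affine neighbourhood of $z$. Writing $dg=\sum_i g_i\eta_i$, we have
\begin{equation}\label{chain}
d([p]^*g)=p\sum_i([p]^*g_i)\,\eta_i .
\end{equation}
The image of $[p]^*g$ in $C/pC$ therefore has zero differential, so it is a $p$-th power. Hence
\begin{equation}\label{uv}
[p]^*g=u^p+pv\qquad\text{for some }u,v\in C.
\end{equation}
Differentiate \eqref{uv} and compare with \eqref{chain}. Since $\Omega_{C/R_1}$ is flat over $R_1$, a form killed by $p$ is divisible by $p$, and we get
\[
u^{p-1}du+dv\equiv\sum_i([p]^*g_i)\,\eta_i\pmod p .
\]
Now $u(z)^p=g(pz)=0$ in $k$, so evaluation at $z$ gives
\begin{equation}\label{dv}
dv(z)=dg(pz).
\end{equation}

Next let $a$ be a point of $S$ in $\Spec C$, and let $\tilde a$ be a lift with $p\tilde a\in X_1(R_1)$. By \eqref{uv},
\[
0=g(p\tilde a)=u(\tilde a)^p+p\,v(\tilde a)\qquad\text{in }R_1.
\]
Reducing modulo $p$ shows that $u(\tilde a)\in pR_1$, so that $u(\tilde a)^p=0$. Thus $p\,v(\tilde a)=0$, which means that $v(a)=0$. It follows that $v$ vanishes on $\overline S\cap\Spec C$. Hence $dv(z)$ vanishes on $T_z\overline S$, and by \eqref{dv} so does $dg(pz)$.
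\end{proof}

\section{Isogenies and canonical bundles}

Let $f\colon Z\to Y$ be a finite surjective morphism, possibly inseparable, of smooth projective varieties of dimension $n$ over $k$. Such a morphism is flat (cf.\ \cite[Ex.\ III.9.3(a)]{hartshorne}), so $f_*\cO_Z$ is a vector bundle. We need the standard duality formula
\begin{equation}\label{duality}
f_*\omega_Z\simeq(f_*\cO_Z)^\vee\otimes\omega_Y .
\end{equation}
It follows from Yoneda's lemma and Serre duality on $Z$ and $Y$ (cf.\ \cite[III.7.6 and III.7.12]{hartshorne}). Indeed, functorially in a coherent sheaf $M$ on $Y$,
\begin{align*}
\Hom(M,f_*\omega_Z)&=\Hom(f^*M,\omega_Z)=H^n(Z,f^*M)^\vee\\
&=H^n(Y,M\otimes f_*\cO_Z)^\vee=\Hom\bigl(M,(f_*\cO_Z)^\vee\otimes\omega_Y\bigr).
\end{align*}

\begin{lemma}\label{fibres}
Let $\phi\colon B\to B'$ be an isogeny of abelian varieties over $k$, with kernel $G$. Let $Z\subseteq B$ be a smooth subvariety whose image $Y=\phi(Z)$ is smooth, and let $f\colon Z\to Y$ be the restriction of $\phi$. If the line bundles $\omega_Z$ and $f^*\omega_Y$ are isomorphic, then the closed subscheme
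\[
H_z:=(Z-z)\cap G
\]
of $G$ does not depend on $z\in Z(k)$.
\end{lemma}

\begin{proof}
The hypothesis and the projection formula give $f_*\omega_Z\simeq f_*\cO_Z\otimes\omega_Y$. By \eqref{duality}, the bundle $f_*\cO_Z$ is isomorphic to its dual. The same is then true of $E:=f^*f_*\cO_Z$.

Since $f$ is affine, $E$ is the direct image of $\cO_{Z\times_YZ}$ under the first projection. The map $(z,z')\mapsto(z,z'-z)$ identifies $Z\times_YZ$ with a closed subscheme of $Z\times G$ whose fibre over $z$ is $H_z$. We obtain a surjection $\rho\colon\cO(G)\otimes_k\cO_Z\to E$, whose fibre at $z$ is the restriction map $\cO(G)\to\cO(H_z)$. Consider the composite
\[
\cO(G)\otimes_k\cO_Z\xrightarrow{\ \rho\ }E\simeq E^\vee\xrightarrow{\ \rho^\vee\ }\cO(G)^\vee\otimes_k\cO_Z .
\]
The map $\rho^\vee$ is injective on every fibre, so the kernel of the composite on the fibre at $z$ is the ideal of $H_z$ in $\cO(G)$. But the composite is a matrix of regular functions on the projective variety $Z$, and so it is constant.
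\end{proof}

\section{Sparsity of $p$-divisible liftings for every prime}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\dim X_0$, and suppose that $[p](S)$ is dense in $X_0$. Since $[p]$ is finite and $X_0$ is irreducible, some irreducible component $Z$ of $\overline S$ maps onto $X_0$, and $\dim Z=n$. Let $f\colon Z\to X_0$ be the restriction of $[p]$.

For every $z\in Z(k)$, Lemma~\ref{tangent} gives $T_zZ\subseteq T_{pz}X_0$. The first space has dimension at least $n$, and the second has dimension $n$. Hence $Z$ is smooth and
\[
T_zZ=T_{pz}X_0\qquad\text{for every }z\in Z(k).
\]
The subbundles $T_Z$ and $f^*T_{X_0}$ of $\Lie A_0\otimes_k\cO_Z$ thus have the same fibres, so they are equal. (This identification comes from translations and not from $df$, which is zero.) In particular $\omega_Z\simeq f^*\omega_{X_0}$. By Lemma~\ref{fibres}, the scheme $H=(Z-z)\cap\ker[p]$ does not depend on $z$. Since $[p]$ has zero differential, $T_0(\ker[p])=\Lie A_0$, and therefore
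\[
T_{pz}X_0=T_zZ=T_0H\qquad\text{for every }z\in Z(k).
\]
So all the tangent spaces of $X_0$ coincide, and $\omega_{X_0}$ is trivial.

It remains to see that $X_0$ is then a translate of an abelian subvariety. This implication is known (cf.\ \cite{abramovich}), but it also follows from Lemma~\ref{fibres}. Apply that lemma to $X_0$ and the relative Frobenius $F^r\colon A_0\to A_0^{(p^r)}$, for $r\geq1$. The image $X_0^{(p^r)}$ is smooth with trivial canonical bundle, so $(X_0-x)\cap\ker F^r$ does not depend on $x\in X_0(k)$. Let $\fm$ be the maximal ideal of $\cO_{A_0,0}$, and let $I_x\subseteq\fm$ be the ideal of $X_0-x$. The ideal of $\ker F^r$ lies in $\fm^{p^r}$, so $I_x+\fm^{p^r}$ does not depend on $x$. By Krull's intersection theorem, neither does $I_x$. As $X_0$ is integral, the subvariety $B=X_0-x$ does not depend on $x$ either. This says that $B-b=B$ for all $b\in B(k)$, so $B$ is an abelian subvariety.
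\end{proof}

\begin{proof}[Proof of Theorem \ref{sparsity}]
The scheme $\mathcal X$ is smooth and proper over $U$ with geometrically connected generic fibre. Hence $X_{\fp^0}$ is smooth and connected, of dimension $\dim X>0$. If the image of \eqref{red} were dense, Theorem~\ref{main} would make $X_{\fp^0}$ a translate of a nonzero abelian subvariety. This subvariety would lie in the stabilizer of $X_{\fp^0}$, which is trivial.
\end{proof}

\begin{rema}
The conventions that $X$ is geometrically connected and of positive dimension are implicit in \cite{scarponi}, where $X_{\fp^0}$ is treated as a variety whose cotangent bundle has positive degree. Without them, Theorem~\ref{main} still applies to each connected component: the image of \eqref{red} can be dense only if every component of $X_{\fp^0}$ is a translate of an abelian subvariety. Some such exception is necessary, since \eqref{red} is surjective when $\mathcal X$ is an abelian subscheme.
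\end{rema}

\end{document}
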